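# Bhabha equations in Riemannian space-times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Duffin-Kemmer-Petiau equation, which in Riemannian space-times is equivalent to the Klein-Gordon and Proca equations, is the lowest bosonic member of Bhabha's family of first order wave equations. We determine exactly how far this equivalence extends within the family. Let $(s,r)$ be the highest weight of the $so(5)$ representation, and couple the equation minimally to a globally hyperbolic metric and to any gauge field. We prove that it reduces to a Klein-Gordon system if and only if it is Green hyperbolic, and that this happens if and only if $s$ is half-odd, or $r=0$, or $(s,r)=(1,1)$, or the space-time has constant curvature. In all other cases tidal forces amplify waves of frequency $\omega$ at a rate proportional to $\omega^{1/3}$, and no retarded Green operator exists.

## 1 Introduction

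The Duffin-Kemmer-Petiau (DKP) equation describes spin 0 and spin 1 bosons by a first order system of Dirac's form [1]. Lubański and Bhabha observed that the Dirac and DKP matrices both generate the Lie algebra $so(5)$, and attached a wave equation to each of its finite-dimensional representations [2]. The higher Bhabha equations describe several masses and spins at once. Krajcik and Nieto used characteristics and Klein-Gordon (KG) divisors to show that, in Minkowski space-time, they remain causal under minimal electromagnetic coupling [3].

Lunardi, Pimentel and Teixeira coupled the DKP equation to gravity and showed that its two sectors are equivalent to the KG and Proca equations in every Riemannian space-time [4]. Later work treated the quantum theory of the spin 0 sector [5] and the effect of torsion [6]. More recently, Fewster and Klein proved that the charged Proca operator is Green hyperbolic on every globally hyperbolic space-time, by embedding it in a larger system with auxiliary fields [7]. For higher spin, Buchdahl's integrability conditions obstruct many overdetermined systems, although consistent alternatives exist [8, 9]. Frauendiener and Sparling solved a related family of half-odd spin equations in Gevrey classes [10].

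We know of no corresponding result for the higher Bhabha equations in a gravitational field. They have as many equations as unknowns, but their characteristics are multiple. Smooth solvability then depends on the lower order terms [11], which here contain the curvature. Our purpose is to settle the question for every representation and every globally hyperbolic space-time.

Section 2 contains the algebra, and section 3 states the theorem. Section 4 constructs the reductions to KG systems, using the divisor of [3], auxiliary fields in the spirit of [7], and a count of boost weights. Section 5 proves that no other cases occur. It combines asymptotic solutions in the manner of Lax and Flaschka-Strang [11] with the boost that underlies the Penrose limit [12]. Section 6 contains our comments.

The signature is $(+---)$, and "Riemannian" means that the connection is the Levi-Civita one. Frame indices $a,b,c$ run from 0 to 3, the indices $i,j,k,l$ from 1 to 3, and $\alpha,\gamma$ from 1 to 2. Repeated indices are summed. All fields are smooth.

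## 2 Bhabha equations in Minkowski space-time

The Bhabha equation is $(i\beta^a\partial_a-m)\psi=0$, with $m>0$ and

$$S^{ab}=[\beta^a,\beta^b],\qquad [S^{ab},\beta^c]=\beta^a\eta^{bc}-\beta^b\eta^{ac}. \tag{1}$$

The $S^{ab}$ generate Lorentz transformations. Together with the $\beta^a$ they span $so(5,\mathbb C)$, and $\beta^0$ and $\Sigma=iS^{12}$ span a Cartan subalgebra. Let $V$ be a nontrivial irreducible representation. Its highest weight $(s,r)$ has $s\ge r\ge0$, with $s,r$ both integers or both half-odd. The Dirac case is $(\frac12,\frac12)$, and the DKP cases are $(1,0)$ and $(1,1)$.

We give $V$ an inner product for which $\beta^0$ is hermitian and the $\beta^j$ are anti-hermitian. The eigenvalues of $\beta^0$ are $-s,\dots,s$. Write $\beta(\xi)=\xi_a\beta^a$. By covariance,

$$\Delta(\beta(\xi),\xi^2)=0,\qquad \Delta(\lambda,q)=\prod_{\nu=-s}^{s}(\lambda-\nu\sqrt q), \tag{2}$$

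where $\Delta$ is a polynomial in $\lambda$ and $q$.

### 2.1 The zero modes for integer spin

Let $s$ be an integer, and let $\Pi$ be the orthogonal projection onto $V_0=\ker\beta^0$. The matrices $X^j=\frac12(\beta^j+S^{0j})$ and $Y^j=\frac12(\beta^j-S^{0j})$ respectively raise and lower the eigenvalue of $\beta^0$ by one. From (1) we get

$$[X^i,X^j]=[Y^i,Y^j]=0,\qquad [X^i,Y^j]=\tfrac12(S^{ij}+\eta^{ij}\beta^0). \tag{3}$$

Define

$$W^{ij}=\Pi\beta^i\beta^0\beta^j\Pi=\Pi(Y^iX^j-X^iY^j)\Pi .$$

By (3), $W^{ij}=-W^{ji}$. In particular $W^{ij}$ is anti-hermitian.

**Lemma 1.** Let $K_{ij}$ be symmetric, $K_X=K_{ij}X^iX^j$ and $K_Y=K_{ij}Y^iY^j$. Then

$$K_{ij}\beta^iS^{0j}=K_X-K_Y-\tfrac12(\operatorname{tr}K)\beta^0,\qquad \Pi[K_X,K_Y]\Pi=-K_{ik}K_{jl}W^{ij}S^{kl}.$$

*Proof.* The first identity follows directly from (3). For the second, (3) gives

$$[K_X,K_Y]=\tfrac12K_{ik}K_{jl}\big\{\{X^i,\,S^{kj}+\eta^{kj}\beta^0\},Y^l\big\}.$$

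On $V_0$ we have $\Theta_{ij}(X^iY^j-Y^iX^j)=0$ for every symmetric $\Theta$. The terms containing $\beta^0$ are of this form, with $\Theta=-\frac12K^2$, and so vanish. In the four remaining terms, move $S^{kj}$ to the right. The commutators produced add up to the same form, now with $\Theta=\frac12((\operatorname{tr}K)K-K^2)$. What is left is $(X^iY^l+Y^lX^i)K_{ik}K_{jl}S^{kj}$. Since $K_{ik}K_{jl}S^{kj}$ is antisymmetric in $i,l$, this equals $-W^{il}K_{ik}K_{jl}S^{kj}$. ∎

The next lemma separates the DKP equation from the higher bosonic ones.

**Lemma 2.** Let $s\ge2$ and $r\ge1$ be integers, and let $R_{\alpha\gamma}$ be a nonzero real symmetric $2\times2$ matrix. Then

$$H=R_{\alpha\gamma}W^{3\alpha}S^{3\gamma} \tag{4}$$

is a nonzero hermitian operator on $V_0$.

*Proof.* Let $W_k$ and $S_k$ be the spatial vectors dual to $W^{ij}$ and $S^{ij}$. Then $H=T_{kl}W_kS_l$, where $T$ is real, symmetric and nonzero, and $T_{3l}=0$. Since $W_k$ is a vector operator, $[W_k,S_l]$ is antisymmetric in $k,l$. Hence $H$ is hermitian.

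The map $T\mapsto T_{kl}W_kS_l$ commutes with rotations, and our $T$ has a nonzero traceless part. If $H=0$, the map therefore vanishes on all traceless symmetric tensors. In particular $S_-W_-=0$, where a subscript $\pm$ denotes the component along $e_1\pm ie_2$, which changes $\Sigma$ by $\pm1$.

Label weights by the eigenvalues of $(\beta^0,\Sigma)$. A vector of the extremal weight $(r,s)$ generates a spin $r$ representation of the $sl_2$ spanned by $X_3,Y_3,\beta^0$. Since $r\ge1$, this representation contains a vector $\zeta$ of weight $(0,s)$ with $Y_3\zeta\neq0$.

Up to a nonzero factor, $W_-\zeta=(Y_-X_3-X_-Y_3)\zeta$. The matrix $Y_+$ commutes with $Y_-$, and it annihilates $X_3\zeta$ and $Y_3\zeta$ because $s$ is the largest eigenvalue of $\Sigma$. Also $[X_-,Y_+]=\Sigma-\beta^0$ by (3). Thus

$$Y_+(Y_-X_3-X_-Y_3)\zeta=(s+1)Y_3\zeta\ne0 .$$

So $W_-\zeta$ is a nonzero eigenvector of $\Sigma$ with eigenvalue $s-1>0$. The lowering operator $S_-$ cannot annihilate such a vector, and we have a contradiction. ∎

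## 3 Passage to Riemannian space-times

Let $(M,g)$ be a connected, oriented, globally hyperbolic four-dimensional space-time with a spin structure. Let $E$ be a complex vector bundle with an arbitrary connection, of curvature $F$. The field $\psi$ is a section of $\mathcal V=V\otimes E$, where $V$ now also denotes the associated bundle. In a tetrad, $\nabla_\mu=\partial_\mu+\frac12\omega_{\mu ab}S^{ab}$ plus the gauge potential. The minimally coupled operator is

$$P=iA-m,\qquad A=\beta^a\nabla_a . \tag{5}$$

For the DKP representations and trivial $E$, this is the operator of [4].

Write $\Box=\nabla^a\nabla_a$. An operator is *normally hyperbolic* if it differs from $\Box$ by terms of order at most one.

**Definition.** A *KG reduction* of $P$ consists of a normally hyperbolic operator $\mathcal K$ on some vector bundle, and differential operators $I,I',\pi,\pi'$, such that

$$\mathcal K I=I'P,\qquad \pi I+\pi'P=1. \tag{6}$$

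The map $\psi\mapsto\Phi=I\psi$ then identifies the solutions of $P\psi=0$ with those solutions of $\mathcal K\Phi=0$ that obey the subsidiary conditions $P\pi\Phi=0$ and $I\pi\Phi=\Phi$. This is the kind of equivalence found in [4].

A *retarded* or *advanced Green operator* is a linear map $G^\pm$ from compactly supported sections to smooth sections such that

$$PG^\pm f=G^\pm Pf=f,\qquad \operatorname{supp}G^\pm f\subset J^\pm(\operatorname{supp}f).$$

An operator is *Green hyperbolic* if it and its transpose both have such maps. We use two known facts.

- Normally hyperbolic operators on $M$ are Green hyperbolic [13].
- The Green operators of a Green hyperbolic operator are continuous. They extend to inverses on the sections with past compact, respectively future compact, support, and the extensions have the same support property [14, Theorem 3.8 and Corollary 3.11].

**Theorem.** For the operator (5), the following are equivalent.

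(a) $P$ has a KG reduction.

(b) $P$ is Green hyperbolic.

(c) At least one of the following holds: $s$ is half-odd; $r=0$; $(s,r)=(1,1)$; $(M,g)$ has constant curvature.

Condition (c) involves neither the mass nor the gauge field.

## 4 The equivalence with KG systems

In this section we show that (c) implies (a) and (b).

### 4.1 Counting boost weights

Assign to the Lorentz representation $(j,j')$ the *height* $j+j'$, which is its largest boost weight. A tensor-spinor has height at most $h$ if all its irreducible components do. Gauge indices are not counted.

Equivariant maps do not increase height, the bounds add under tensor products, and a covariant derivative adds at most one. The Riemann tensor has height at most 2, and it has height 0 if the curvature is constant. The field strength $F$ has height at most 1.

Let $\mathcal O_{w,k}$ be the class of operators between tensor-spinor bundles, twisted by $E$, of the form

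$$\sum_{n\le k}c_n\cdot\nabla^n,\qquad c_n\text{ of height at most }w-n .$$

We call $w$ the *weight*. For example, $A\in\mathcal O_{1,1}$ and $\Box\in\mathcal O_{2,2}$, while the derivative along a given vector field belongs to $\mathcal O_{2,1}$. The Leibniz rule gives

$$\mathcal O_{w,k}\,\mathcal O_{w',k'}\subset\mathcal O_{w+w',k+k'}. \tag{7}$$

The *symbol* of $c\cdot\nabla^k$ is the polynomial $c\cdot\xi^k$.

**Lemma 3.** If $c$ has height at most $w-k$ and $c\cdot\nabla^k$ has zero symbol, then $c\cdot\nabla^k\in\mathcal O_{w,k-2}$. If the curvature is constant, then $c\cdot\nabla^k\in\mathcal O_{w-1,k-2}$.

*Proof.* The symmetrization of $c$ in its derivative indices vanishes. Hence $c$ is a sum of terms $c'-\tau c'$, where $\tau$ exchanges two adjacent indices and $c'$ is obtained from $c$ by a permutation and a constant factor. Each term contributes $c'\cdot\nabla^n\,\Omega\,\nabla^{k-2-n}$ for some $n$, where $\Omega$ is the curvature operator in the Ricci identity. We have $\Omega\in\mathcal O_{2,0}$ in general, and $\Omega\in\mathcal O_{1,0}$ for constant curvature. Now apply (7). ∎

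### 4.2 From a divisor to a reduction

**Proposition 4.** Let $P$ be any differential operator on a tensor-spinor bundle $\mathcal V=V\otimes E$. Suppose that, for some differential operator $Q$ and some $N\ge1$,

$$QP=\Box^N+Z,\qquad Z\in\mathcal O_{2N,2N-1}. \tag{8}$$

Then $P$ has a KG reduction with $\pi'=0$.

*Proof.* Let $h_V$ be the largest height occurring in $V$. We begin with an algebraic fact.

The degree $l$ part of $\mathcal R=\mathbb C[\xi]/(\xi^2)$ is the representation $(l/2,l/2)$. For $d\in\frac12\mathbb Z$, let $\mathcal M^d\subset\mathcal R\otimes V^*$ be spanned by the homogeneous elements whose height is at most their degree plus $d$. This is a graded $\mathbb C[\xi]$-submodule, since multiplication by $\xi_a$ adds at most one to the height. It is the whole module for $d\ge h_V$, and it is zero for $d<-h_V$. By Hilbert's basis theorem, all the $\mathcal M^d$ are therefore generated in degrees at most some $l_0$.

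Lift to polynomials by means of harmonic representatives. It follows that every homogeneous $c\in\mathbb C[\xi]\otimes V^*$ of degree greater than $l_0$ and height at most $h$ can be written as

$$c=\xi_ac^a+\xi^2c',\qquad \operatorname{height}c^a\le h-1,\quad \operatorname{height}c'\le h. \tag{9}$$

Let $\mathcal F_w$ be the operators of weight $w$ from $\mathcal V$ to $E$. Fix an integer $w\ge2(2N+l_0)+h_V$. We claim that, over the domain of a tetrad,

$$\mathcal F_{w+2}\subset\mathcal F_w+\sum_a\nabla_a\mathcal F_w+\{CP:\ C\text{ a differential operator}\}. \tag{10}$$

We use induction on the order $k$. If $k<2N+l_0$, every coefficient has height at most $k+h_V\le w-k$, so the operator already lies in $\mathcal F_w$.

Let $k\ge2N+l_0$. The right side of (10) is closed under left multiplication by sections of $\operatorname{End}E$. We may therefore assume that the symbol $c$ has constant coefficients in the tetrad. Its height is at most $h=w+2-k$. Applying (9) $N$ times gives

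$$c=\xi_ac^a+(\xi^2)^Nc',$$

with the same height bounds as in (9). Here $c^a$ is the symbol of some $C^a\in\mathcal O_{w,k-1}$, and $c'$ is the symbol of some $C'\in\mathcal O_{w+2-2N,k-2N}$. By Lemma 3, our operator differs from

$$\nabla_aC^a+C'\Box^N=\nabla_aC^a+C'QP-C'Z$$

by an element of $\mathcal O_{w+2,k-1}$. By (7), $C'Z$ belongs to the same class. The induction hypothesis now gives (10).

Define $I\psi=(\operatorname{pr}_k\nabla^k\psi)_{0\le k\le w}$, where $\operatorname{pr}_k$ projects onto the components of height at most $w-k$. The components of $I$ generate $\mathcal F_w$, and those of $\Box I$ lie in $\mathcal F_{w+2}$. Thus (10) says that, locally, $\Box I=BI+I'P$ with $B$ of first order. A partition of unity makes this identity global. Take $\mathcal K=\Box-B$, and let $\pi$ select the entry $k=0$, which is $\psi$ itself. ∎

### 4.3 The four cases

Define the polynomial $Q(\lambda,q)$ by $\Delta(\lambda,q)-\Delta(m,q)=Q(\lambda,q)(\lambda-m)$. Substitute $\lambda=iA$ and $q=-\Box$, always keeping the powers of $\Box$ on the left. This gives

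$$QP=\Delta(iA,-\Box)-\Delta(m,-\Box). \tag{11}$$

The first term has the form $c\cdot\nabla^{2s+1}$ with $c$ Lorentz invariant, and its symbol vanishes by (2).

**Half-odd $s$.** The polynomial $\Delta(m,q)$ has degree $N=s+\frac12$ in $q$. By Lemma 3, the first term of (11) lies in $\mathcal O_{2N,2N-2}$. After division by a constant, (11) is of the form (8).

**Constant curvature.** We may assume that $s$ is an integer. Now $\Delta(m,q)$ has degree $N=s$, because $m\ne0$. By the second part of Lemma 3, the first term of (11) lies in $\mathcal O_{2s,2s-1}$. Again (8) holds.

**The case $r=0$.** Here $V$ consists of the harmonic polynomials of degree $s$ in five variables $(x^a,z)$, and $\beta^a=z\partial^a+x^a\partial_z$. Split $V=V^+\oplus V^-$ according to parity in $z$, with projections $1_\pm$. The operator $A$ exchanges the two parts.

An element of $\ker\beta^0$ is a polynomial in $z^2-(x^0)^2$ and the $x^j$, so it is even. Therefore $\Delta_-=\Delta/\lambda$ already satisfies $\Delta_-(\beta(\xi),\xi^2)=0$ on $V^-$.

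Let $P_-=(iA)^2-m^2$, acting on $V^-\otimes E$. Since $\Delta_-$ is even in $\lambda$, we may repeat (11) with $\Delta_-$ in place of $\Delta$ and $\lambda^2-m^2$ in place of $\lambda-m$. The term $\Delta_-(iA,-\Box)$ lies in $\mathcal O_{2s,2s-2}$, so $P_-$ satisfies (8) with $N=s$. Let $\mathcal K,I_-,I_-',\pi_-$ be its reduction. Then (6) holds for $P$ with

$$I=I_-1_-,\qquad I'=I'_-1_-(iA+m),\qquad \pi=(1+iA/m)\pi_-,\qquad \pi'=-1_+/m .$$

For $s=1$, the equation $P_-\psi=0$ is the KG equation obtained in [4].

**The case $(1,1)$.** This case is essentially known [4, 7], and we give a short proof. Here $V=\Lambda^1\oplus\Lambda^2$. The operator $A$ is the covariant exterior derivative $d$ on 1-forms and the divergence on 2-forms. Let $B$ be $d\operatorname{div}$ on 1-forms and $\operatorname{div}d$ on 2-forms.

Then $A^2+B$ is normally hyperbolic. Moreover $BA$ has order at most one, because $d^2$ and $\operatorname{div}^2$ have order zero. Hence

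$$\mathcal K=-(iA+m+B/m)P=A^2+B+m^2-iBA/m$$

gives a reduction with $I=\pi=1$ and $\pi'=0$.

### 4.4 The Green operators

Consider sections with past compact support, or sections with future compact support. On either space, (6) shows that

$$\pi\mathcal K^{-1}I'+\pi' \tag{12}$$

is a continuous left inverse of $P$ with the causal support property.

The transpose $P^t$ is the Bhabha operator on $V^*\otimes E^*$, and $V^*\cong V$. Under (c) it therefore has a reduction too, which we mark with tildes. Transposing (6) for $P^t$ gives

$$P\big(\tilde I'^{\,t}(\tilde{\mathcal K}^t)^{-1}\tilde\pi^t+\tilde\pi'^{\,t}\big)=\tilde I^t\tilde\pi^t+P\tilde\pi'^{\,t}=1 .$$

So $P$ also has a right inverse, and (12) is a Green operator. The same argument applies to $P^t$. This proves that (c) implies (a) and (b).

## 5 The obstruction for the remaining bosonic equations

By (12) and the facts quoted in section 3, each of (a) and (b) provides a continuous map $G$ on compactly supported sections such that

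$$GP\psi=\psi,\qquad \operatorname{supp}Gf\subset J^+(\operatorname{supp}f). \tag{13}$$

Assume that (c) fails. Then $s\ge2$ and $r\ge1$ are integers, and the curvature is not constant. We will show that no such $G$ exists.

### 5.1 The action of curvature on the zero modes

Let $\phi$ be a real function with gradient $\kappa n$, where $\kappa>0$ and $n$ is a unit future timelike vector. Use a tetrad with $e_0=n$, so that $\Pi$ projects onto $\ker\beta(n)$. Let $\Gamma$ be the inverse of $\kappa\beta(n)$ on its range, extended by zero on its kernel. Denote the curvature of $\nabla$ on $\mathcal V$ by

$$\Omega_{ij}=\tfrac12R_{abij}S^{ab}+F_{ij}.$$

**Lemma 5.** We have $\Pi A\Pi=0$ and

$$\Pi A\Gamma A\Pi=\frac1{2\kappa}W^{ij}\,\Pi\,\Omega_{ij}\Pi . \tag{14}$$

*Proof.* Since $\kappa n$ is a gradient, $K_{ij}=g(\nabla_in,e_j)$ is symmetric and $\dot n_j=g(\nabla_0n,e_j)=e_j(\ln\kappa)$. Define a connection $D$ by

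$$\nabla_i=D_i-K_{ij}S^{0j},\qquad \nabla_0=D_0-\dot n_jS^{0j}.$$

It commutes with $\beta^0$ and $\Pi$. On the level sets of $\phi$ it is induced by their Levi-Civita connection and the gauge field. Using Lemma 1 and $\beta^0S^{0j}\Pi=\beta^j\Pi$, we find

$$A\Pi=\big(\beta^j(D_j-\dot n_j)-K_X+K_Y\big)\Pi,\qquad \Pi A=\Pi\big(\beta^iD_i-K_X+K_Y\big).$$

The terms on the right change the eigenvalue of $\beta^0$ by $\pm1$ or $\pm2$, so $\Pi A\Pi=0$.

In $\Pi A\Gamma A\Pi$ there are no cross terms between these two types. We have $\kappa^{-1}(D_j-\dot n_j)=D_j\kappa^{-1}$, and $W^{ij}$ is antisymmetric. The terms of the first type therefore give $\frac1{2\kappa}W^{ij}\Omega^D_{ij}$, where $\Omega^D$ is the curvature of $D$. The terms of the second type give $\frac1{2\kappa}\Pi[K_X,K_Y]\Pi$. By Lemma 1, the sum is

$$\frac1{2\kappa}W^{ij}\big(\Omega^D_{ij}-K_{ik}K_{jl}S^{kl}\big).$$

Finally, $[S^{0k},S^{0l}]=-S^{kl}$ and $\Pi S^{0k}\Pi=0$. So the bracket equals $\Pi\Omega_{ij}\Pi$ on $V_0$, which is the Gauss equation. ∎

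Since $e^{-i\phi}Pe^{i\phi}=-\kappa\beta(n)+iA-m$, for every section $a=\Pi a$ we obtain

$$e^{-i\phi}Pe^{i\phi}\big(a+i\Gamma Aa-(\Gamma A)^2a\big)=-(m+\Pi A\Gamma A)a-iA(\Gamma A)^2a-m\big(i\Gamma Aa-(\Gamma A)^2a\big). \tag{15}$$

### 5.2 The effective equation near a null geodesic

For a null vector $L$, and orthonormal $e_1,e_2$ orthogonal to $L$, call $R_{\alpha\gamma}=R(L,e_\alpha,L,e_\gamma)$ the *tidal matrix*.

The algebraic curvature tensors whose tidal matrices all vanish form a Lorentz invariant subspace. This subspace contains none of the summands $(2,0)$, $(0,2)$, $(1,1)$, because the components of boost weight 2 are exactly the tidal ones. So it consists of the tensors of constant sectional curvature. By Schur's lemma and our assumption, some future null vector has a nonzero tidal matrix.

Extend this vector locally to $L=\operatorname{grad}v$, with $g(L,L)=0$. Then $\nabla_LL=0$. Complete $L$ to a null frame $L,\underline L,e_1,e_2$ that is parallel along $L$, with $g(L,\underline L)=1$. For small $\epsilon>0$, we trivialize $\mathcal V$ by a fixed gauge and the boosted frame

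$$e_+=\epsilon^{-1}L,\qquad e_-=\epsilon\underline L,\qquad e_1,\quad e_2 .$$

The matrices relating this trivialization to a fixed one, and their inverses, are $O(\epsilon^{-s})$.

In the boosted frame, the only connection coefficients that could have size $\epsilon^{-2}$ are $g(\nabla_{e_+}e_+,e_\alpha)$, and these vanish. Hence the coefficients of $\epsilon A$ are polynomials in $\epsilon$. Put

$$\mathcal P=\epsilon^2e^{-iv/\epsilon^3}Pe^{iv/\epsilon^3}=-\beta(e_+)+i\epsilon^2A-\epsilon^2m .$$

We regard $\mathcal P$ as a semiclassical operator, with $-i\epsilon\partial$ replaced by a covector $p$. Write $\rho=p(L)=\sigma^2/2$. The leading symbol of $\mathcal P$ is then

$$-\beta(e_++\rho e_-)=-\sigma\,b\,\beta^0b^{-1}.$$

Here $\beta^0=\beta(e_++\frac12e_-)$, and $b=b(\sigma)$ represents the boost $e_\pm\mapsto\sigma^{\mp1}e_\pm$. The entries of $b$ are Laurent polynomials in $\sigma$. We take $e_3=e_+-\frac12e_-$ as the third spatial axis, and let $H(x)$ be the matrix (4) formed with the tidal matrix at $x$.

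We use the formal symbol calculus, in coordinates $(u,y)$ with $L=\partial_u$. A symbol is a formal power series in $\epsilon$. Its coefficients are matrices that are smooth in $x$, Laurent polynomial in $\sigma$, and polynomial in the other three components of $p$. Symbols are multiplied by the Leibniz formula, with $\partial_\rho=\sigma^{-1}\partial_\sigma$, and a symbol is invertible when its leading coefficient is.

Let $\theta$ be a smooth complex function with $L\theta=\sigma(x)^2/2$, where $\sigma(x)$ is smooth and nowhere zero. A symbol $q=q_0+\epsilon q_1+\cdots$ acts on formal series $e^{i\theta/\epsilon}\sum\epsilon^ka_k$ by the usual expansion

$$e^{-i\theta/\epsilon}q\,e^{i\theta/\epsilon}=q_0(x,d\theta)+\epsilon\Big(-i\frac{\partial q_0}{\partial p_\mu}(x,d\theta)\,\partial_\mu+\text{a matrix}\Big)+\cdots . \tag{16}$$

This action respects products. Indeed, each order involves only a finite jet of the symbols at $(x,d\theta)$, so the identity follows from the one for differential operators.

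Split $V=V_0\oplus\operatorname{ran}\beta^0$. In $b^{-1}\mathcal Pb$, the second diagonal block is invertible and the other three blocks are $O(\epsilon)$. Gaussian elimination gives invertible symbols $U,U'=b+O(\epsilon)$ such that

$$\mathcal PU=U'\operatorname{diag}(\mathcal E,\mathcal E'), \tag{17}$$

where $\mathcal E$ acts on $V_0\otimes E$.

**Lemma 6.** We have $\mathcal E=-\epsilon^2\big(m+\sigma^{-3}H(x)+O(\epsilon)\big)$.

*Proof.* Take $\theta$ real with $\sigma>0$, and apply section 5.1 to $\phi=\epsilon^{-3}v+\epsilon^{-1}\theta$. In the boosted frame,

$$\epsilon^2\operatorname{grad}\phi=e_++\rho e_-+O(\epsilon).$$

Thus $\kappa=\epsilon^{-2}(\sigma+O(\epsilon))$. The projection onto $\ker\beta(n)$, the matrix $\epsilon^{-2}\Gamma$ and the operator $\epsilon A$ are all smooth up to $\epsilon=0$. Consequently the last two terms of (15) are $O(\epsilon)$.

The tetrad adapted to $n$ can be chosen so that it tends to the image of the standard tetrad under the boost $b$. Its third spatial vector then tends to $\sigma^{-1}e_+-\frac\sigma2e_-$. In the boosted frame, $F$ and all the non-tidal components of the Riemann tensor are $O(\epsilon^{-1})$. So, in the adapted tetrad,

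$$\epsilon^2R_{3\alpha3\gamma}=\sigma^{-2}R_{\alpha\gamma}+O(\epsilon),$$

and the spatial components not related to these by symmetry are $O(\epsilon^{-1})$. By (14), the operator $\Pi A\Gamma A\Pi$ tends to $\sigma^{-3}bHb^{-1}$ on $bV_0$.

Let $a_0$ be any smooth function with values in $V_0\otimes E$. Use in (15) the projection of $ba_0$ onto $\ker\beta(n)$. We obtain a series $\Psi=e^{i\theta/\epsilon}(ba_0+O(\epsilon))$ with

$$\mathcal P\Psi=-\epsilon^2e^{i\theta/\epsilon}\big(b(m+\sigma^{-3}H)a_0+O(\epsilon)\big).$$

By (17), this means that

$$\mathcal E\,e^{i\theta/\epsilon}(a_0+O(\epsilon))=-\epsilon^2e^{i\theta/\epsilon}\big((m+\sigma^{-3}H)a_0+O(\epsilon)\big).$$

Both $a_0$ and $d\theta$ are arbitrary at a given point, subject to $\sigma>0$. Comparing the orders $\epsilon^0,\epsilon^1,\epsilon^2$ in turn, by means of (16), gives the claim for real $p$ with $\sigma>0$. The coefficients are Laurent polynomials, so it holds identically. ∎

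### 5.3 Growing solutions

By Lemma 2, $H(x)$ is hermitian and nonzero on an open set. Choose a point $x_0$ of this set at which the number of distinct eigenvalues is largest. Near $x_0$ there is then a smooth real eigenvalue $\mu(x)\ne0$ of constant multiplicity, with smooth spectral projection $\Pi_\mu$.

Among the three roots of $\sigma^3=-\mu/m$, choose the real one multiplied by $e^{2\pi i/3}$. Then $\rho=\sigma^2/2$ satisfies

$$\operatorname{Im}\rho=-\frac{\sqrt3}{4}\Big|\frac\mu m\Big|^{2/3}<0. \tag{18}$$

Take a spacelike Cauchy surface through $x_0$. Choose the coordinates so that $x_0$ is the origin and this surface is $u=0$. Define

$$\theta(u,y)=i|y|^2+\int_0^u\rho(u',y)\,du' .$$

Then $L\theta=\rho$. Near $x_0$ there are constants $c,C>0$ such that

$$\operatorname{Im}\theta\ge|y|^2+c|u|\quad(u\le0),\qquad \operatorname{Im}\theta\ge|y|^2-Cu\quad(u\ge0). \tag{19}$$

By Lemma 6 and (16), the equation $\mathcal E\,e^{i\theta/\epsilon}\sum\epsilon^ka_k=0$ is equivalent to the sequence of equations

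$$m(1-H/\mu)a_k+\big(3i\sigma^{-5}H\,\partial_u+\text{a matrix}\big)a_{k-1}=\text{terms in }a_0,\dots,a_{k-2}.$$

The $(1-\Pi_\mu)$ part of the $k$-th equation determines $(1-\Pi_\mu)a_k$ algebraically. The $\Pi_\mu$ part of the next equation is a linear ordinary differential equation in $u$ for $\Pi_\mu a_k$, with nonzero leading coefficient $3i\sigma^{-5}\mu$. All these equations can therefore be solved on one neighbourhood of $x_0$, with $a_0(x_0)\neq0$.

By (17), applying $U$ gives a formal solution $e^{i\theta/\epsilon}\sum\epsilon^k\Psi_k$ of $\mathcal P\Psi=0$, with $\Psi_0(x_0)\ne0$. Let $\chi$ be a cutoff function supported in the neighbourhood and equal to one near $x_0$. For a fixed integer $\ell$, set

$$\psi_\epsilon=\chi\,e^{iv/\epsilon^3+i\theta/\epsilon}\sum_{k\le\ell}\epsilon^k\Psi_k,\qquad f_\epsilon=\tau(u/\epsilon)\,P\psi_\epsilon ,$$

where $\tau$ is smooth, equal to one on $(-\infty,\frac12]$ and zero on $[1,\infty)$.

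Suppose that $G$ satisfies (13). The section $P\psi_\epsilon-f_\epsilon$ is supported strictly to the future of the Cauchy surface, so $\psi_\epsilon(x_0)=(Gf_\epsilon)(x_0)$. By continuity of $G$, there are $C_0$ and $N_0$, independent of $\epsilon$ and $\ell$, such that

$$|\psi_\epsilon(x_0)|\le C_0\|f_\epsilon\|_{C^{N_0}} \tag{20}$$

in a fixed trivialization.

By (19), $e^{i\theta/\epsilon}$ is bounded on $u\le\epsilon$, and it is exponentially small on the part of that region where $d\chi\ne0$. Each derivative costs at most a factor $\epsilon^{-3}$. So the right side of (20) is $O(\epsilon^{\ell-1-s-3N_0})$. The left side is bounded below by a positive multiple of $\epsilon^s$. Taking $\ell>2s+3N_0+1$ gives a contradiction as $\epsilon\to0$.

Thus each of (a) and (b) implies (c), and the theorem is proved. ∎

## 6 Conclusions and comments

We have classified the pairs of a Bhabha representation and a globally hyperbolic space-time for which the minimally coupled equation is equivalent to a KG system. The two DKP sectors behave differently under this generalization. The spin 0 sector $(1,0)$ begins an infinite series $(s,0)$ for which the equivalence always holds. The spin 1 sector $(1,1)$ is isolated: it is the only bosonic representation with $r\ge1$ that can be coupled in this way to a space-time of non-constant curvature. The smallest representations that fail are $(2,1)$ and $(2,2)$, with 35 components each.

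In Minkowski space-time, the theorem strengthens the causality result of [3] to the existence of smooth retarded and advanced solutions, for every spin and for non-abelian gauge fields as well. The same conclusion holds in de Sitter space-time. The difference between gauge fields and gravity comes from their boost weights: a field strength has height 1, which Lemma 3 allows for, whereas a tidal field has height 2.

The failure is an instability at high frequency. By (18), the waves of section 5, which have frequency $\omega=\epsilon^{-3}$, grow along null geodesics at the rate

$$\frac{\sqrt3}{4}\,|\mu/m|^{2/3}\,\omega^{1/3}$$

per unit affine parameter. The construction is local, and it applies however weak the tidal field is.

Our results concern the classical equations with minimal coupling and no torsion. They do not remove the indefinite metric of the higher Bhabha fields [3]. We have not determined whether non-minimal curvature couplings can cure the instability, or whether the exponent $1/3$ is also an upper bound for the growth.
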